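\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[a4paper,includeheadfoot]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{L^1_{\rm pol}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{{\rm Re}\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Liouville theorems for nonlocal operators under a tail condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be the sum of a differential operator with constant coefficients and a nonlocal operator with an arbitrary signed L\'evy measure. We show that the Fourier transform of a tempered solution of $\cL u=0$ is supported in the zero set of the symbol as soon as the far tail of $u$ is bounded, or is dominated by a weight which the measure integrates. No decay of the measure and no regularity of the symbol is needed, and the condition on the weight is sharp. For stable operators in the plane, polynomial growth of the tail suffices, whatever the spectral measure. This fails in every dimension $N\ge3$.
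\end{abstract}

\maketitle

\section{Introduction}
This paper deals with entire solutions of the equation $\cL u=0$, where
\begin{equation}\label{eq:L}
\cL\vp(x)=P(\nabla)\vp(x)+\int_{\R^N}\bigl(\vp(x)-\vp(x+y)+y\cdot\nabla\vp(x)1_{B_1}(y)\bigr)\,d\nu(y).
\end{equation}
Here $P$ is a complex polynomial, and $\nu$ is a signed Radon measure on $\R^N\setminus\{0\}$ with
\begin{equation}\label{eq:levy}
\int_{\R^N}\min\{1,|y|^2\}\,d|\nu|(y)<\infty .
\end{equation}
The symbol of $\cL$ is
$$
m(\xi)=P(i\xi)+\int_{\R^N}\bigl(1-e^{i\xi\cdot y}+i\xi\cdot y\,1_{B_1}(y)\bigr)\,d\nu(y).
$$
Formally the equation reads $m\widehat u=0$, so one expects that
\begin{equation}\label{eq:spec}
\supp\widehat u\subset\{\xi\in\R^N: m(\xi)=0\}.
\end{equation}
If $m$ has no zeros outside the origin, then \eqref{eq:spec} is a Liouville theorem, because it forces $u$ to be a polynomial. The difficulty is that $m$ is in general only continuous, while $\widehat u$ may be a distribution of positive order.

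The model case is the fractional Laplacian $(-\Delta)^s$, which is defined on the space
$$
L^1_s(\R^N):=\Bigl\{u\in L^1_{loc}(\R^N):\ \|u\|_{L^1_s}:=\int_{\R^N}\frac{|u(x)|}{1+|x|^{N+2s}}\,dx<\infty\Bigr\}.
$$
Its entire harmonic functions are affine \cite{CDL,F}. Fall and Weth \cite[Theorem 1.1]{FW} proved \eqref{eq:spec} for solutions $u\in L^1_s(\R^N)$, $s>0$, under the decay condition
\begin{equation*}
|\nu|(B_1(x))=O(|x|^{-N-2s})\qquad\text{as }|x|\to\infty,\tag{$D_s$}
\end{equation*}
in the region where the symbol is of class $W^{N+2s,1}_{loc}$. The strongest extension known to us is due to Grzywny and Kwa\'snicki \cite{GK}. They proved an abstract criterion in terms of Wiener-type algebras, and used it to remove the Sobolev regularity and to admit more general profiles in $(D_s)$, see \cite[Corollary 1.8(e),(f) and Corollary 5.17]{GK}.

A second group of results assumes a pointwise bound $|u|\le g$, where $g$ is submultiplicative and $|\nu|$-integrable at infinity. We refer to \cite{ADEJ,BS} for bounded solutions, to \cite{RS,K} for power weights, and to \cite{BSS,GK} for general weights of polynomial growth. Subexponential weights are treated in \cite{BSSS}, and symbols which are smooth outside the origin in \cite{GK,Lee}; we do not pursue these two directions. Some hypothesis is indispensable: by \cite[Theorem 1.9]{GK}, there is a L\'evy operator on $\R$ with a polynomially bounded harmonic function violating \eqref{eq:spec}.

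In both groups of results, $u$ has to be small enough to be integrated against all convolution powers of $1_{\{|y|\ge1\}}|\nu|$. We show that it is enough to control a single convolution, and only its most distant part. For $R\ge1$ we define the tail
$$
T_Ru(x):=\int_{|y|\ge R}|u(x+y)|\,d|\nu|(y),\qquad T:=T_1 .
$$
We call $u$ a \emph{distributional solution} of $\cL u=0$ if $u,Tu\in L^1_{loc}(\R^N)$ and $\int u\,\cL^t\vp\,dx=0$ for all $\vp\in C_c^\infty(\R^N)$. Here $\cL^t$ is formed with $P(-\nabla)$ and the reflection of $\nu$. We let $\Lp$ be the space of functions $f$ such that $(1+|x|)^{-M}f\in L^1(\R^N)$ for some $M$. A \emph{weight} is a Borel function $g:\R^N\to[1,\infty)$ which is bounded by a polynomial and satisfies $g(x+y)\le Cg(x)g(y)$. Our main result is the following.

\begin{Theorem}\label{th:main}
Let $\nu$ satisfy \eqref{eq:levy}, and let $g$ be a weight with
\begin{equation}\label{eq:moment}
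\int_{|y|\ge1}g\,d|\nu|<\infty .
\end{equation}
Let $u\in\Lp$ be a distributional solution of $\cL u=0$ such that, for some $\Lambda\ge1$ and $C>0$,
\begin{equation}\label{eq:tail}
\int_{B_1(x)}T_{\Lambda(1+|x|)}u(z)\,dz\le Cg(x)\qquad\text{for all }x\in\R^N .
\end{equation}
Then \eqref{eq:spec} holds. In particular, $u$ is a polynomial if $m\neq0$ on $\R^N\setminus\{0\}$.
\end{Theorem}

\begin{Remark}
{\rm (i)} The weight $g\equiv1$ satisfies \eqref{eq:moment} for every $\nu$. The order of growth of $u$ itself is arbitrary and need not be related to $g$ or to $\nu$.

{\rm (ii)} If $|u|\le Cg$, then $Tu\le Cg$ by \eqref{eq:moment}. So, for the operators \eqref{eq:L}, the theorem contains the second group of results for all weights of polynomial growth.

{\rm (iii)} In \cite{FW} the result is phrased with the symbol $m(-\xi)$ of $\cL^t$. With our convention for the Fourier transform, the solutions $e^{i\xi\cdot x}$ show that $m(\xi)$ is the relevant function.
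\end{Remark}

The decay condition $(D_s)$ corresponds to one endpoint of the next statement. We put $\nu_*(y):=|\nu|(B_1(y)\setminus B_1)$, $A_n:=\{2^n\le|y|<2^{n+1}\}$ and $A_n^*:=A_{n-1}\cup A_n\cup A_{n+1}$.

\begin{Corollary}\label{cor:holder}
Let $p,p'\in[1,\infty]$ be conjugate exponents. Then \eqref{eq:spec} holds for every distributional solution $u\in\Lp$ with
$$
\sum_{n\ge1}\|\nu_*\|_{L^p(A_n^*)}\|u\|_{L^{p'}(A_n)}<\infty .
$$
\end{Corollary}

Indeed, for $\Lambda=3$ Fubini's theorem bounds the left hand side of \eqref{eq:tail} by
$$
\int_{|w|\ge2+2|x|}|u(w)|\,\nu_*(w-x)\,dw .
$$
In this integral $w\in A_n$ implies $w-x\in A_n^*$, so H\"older's inequality gives \eqref{eq:tail} with $g\equiv1$. For $p=\infty$ we recover \cite[Theorem 1.1]{FW} and its improvement \cite[Corollary 1.8(e),(f)]{GK}, since a polynomial in $L^1_s(\R^N)$ has degree less than $2s$.

Theorem~\ref{th:main} follows from a necessary and sufficient condition which does not even require absolute convergence. We fix a radial function $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and we put $\chi_R=\chi(\cdot/R)$. For $R\ge1$, let $\cL_R$ be the operator obtained by replacing $\vp(x+y)$ with $\chi_R(y)\vp(x+y)$ in \eqref{eq:L}. It is the convolution with a compactly supported distribution, and so it acts on $\cS'$.

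\begin{Theorem}\label{th:local}
Let $\nu$ and $g$ be as in Theorem~\ref{th:main}, and let $u\in\cS'$ satisfy $\cL_Ru\to0$ in $\cS'$ as $R\to\infty$. Let $m(\xi_0)\ne0$. Then $\xi_0\notin\supp\widehat u$ if and only if there are $\psi\in\cS$ with $\widehat\psi(\xi_0)\neq0$ and constants $0<\alpha<\beta$, $C>0$ such that, for all large $R$,
\begin{equation}\label{eq:signed}
|\psi*\cL_Ru(x)|\le Cg(x)\qquad\text{for }\alpha R\le|x|\le\beta R .
\end{equation}
\end{Theorem}

We next turn to anisotropic stable operators. Let $s\in(0,1)$, let $\mu$ be a finite signed measure on $\S^{N-1}$, and define $\nu$ by
\begin{equation}\label{eq:stable}
\int f\,d\nu=\int_{\S^{N-1}}\int_0^\infty f(r\theta)\,\frac{dr}{r^{1+2s}}\,d\mu(\theta).
\end{equation}
Then $\Re m(\xi)=\Re P(i\xi)+c_s\int|\xi\cdot\theta|^{2s}d\mu(\theta)$ with $c_s>0$. Hence $m\ne0$ on $\R^N\setminus\{0\}$ if
\begin{equation}\label{eq:nondeg}
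\int_{\S^{N-1}}|\xi\cdot\theta|^{2s}\,d\mu(\theta)>0\quad\text{and}\quad\Re P(i\xi)\ge0\qquad\text{for all }\xi\neq0 .
\end{equation}
The Liouville theorem is known in $L^1_s(\R^N)$ if $\mu$ has a bounded density; see \cite[Theorem 1.4]{FW} for densities with some Sobolev regularity and \cite{GK} in general. For arbitrary $\mu$, the results of Ros-Oton and Serra \cite[Theorem 2.1]{RS} and of \cite{BSS,GK} require $u$ to grow more slowly than $|x|^{2s}$. It is natural to ask whether it suffices that the terms in the equation are tempered, that is, $u,Tu\in\Lp$. The answer depends on the dimension.

\begin{Theorem}\label{th:plane}
Let $N=2$, let $\nu$ be given by \eqref{eq:stable} with arbitrary $\mu$, and let $P$ be arbitrary. Then \eqref{eq:spec} holds for every distributional solution with $u,Tu\in\Lp$.

If \eqref{eq:nondeg} holds, then $u$ is a polynomial. It is constant if $s\le\frac12$, and it is affine if $\supp\mu$ contains three pairwise nonparallel directions.
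\end{Theorem}

Three directions are needed, since $x_1x_2$ is a solution for $(-\partial_1^2)^s+(-\partial_2^2)^s$ when $s>\frac12$.

\begin{Theorem}\label{th:counter}
Let $N\ge3$, let $\nu$ be given by \eqref{eq:stable} with a measure $\mu$ whose atoms are dense in $\S^{N-1}$, and let $P$ be arbitrary. Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\omega(2r)\le C\omega(r)$ and
\begin{equation}\label{eq:diverge}
\int_1^\infty\frac{\omega(r)}{r^{1+2s}}\,dr=\infty .
\end{equation}
Then every $u_0\in C_c^\infty(\R^N)$ coincides on $B_1$ with a function $u\in C^\infty(\R^N)\cap L^1_s(\R^N)$ which solves $\cL u=0$ in $\R^N$, pointwise and distributionally, and satisfies
$$
|u(x)|+Tu(x)\le C\omega(|x|)\qquad\text{for all }x\in\R^N .
$$
\end{Theorem}

The function $g=\omega(|\cdot|)$ is a weight, and \eqref{eq:diverge} says exactly that \eqref{eq:moment} fails. Thus, for each operator as in Theorem~\ref{th:counter} which satisfies \eqref{eq:nondeg}, and for weights of this form, \emph{the statement of Theorem~\ref{th:main} is true if and only if \eqref{eq:moment} holds}. In particular, the Liouville theorem fails for some symmetric nondegenerate stable operators, even for solutions of growth $o(|x|^{2s})$. In Theorem~\ref{th:Lpcounter} we show that it can also fail when $\mu$ has a positive density which lies in $L^p$ for every $p<\infty$.

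Our proofs use some known devices. The frequency localization in Lemma~\ref{lem:local} comes from the classical proof of Wiener's Tauberian theorem \cite[Chapter 9]{Ru}, whose relevance to Liouville theorems was recognized in \cite{BSS,GK}. Instead of inverting the symbol in an algebra, as is done there, we truncate $\nu$ at a distance proportional to $|x|$ and apply a maximum principle. Truncations were used to define nonlocal operators on growing functions in \cite{DSV2,DDV}. The idea of cancelling errors successively by values placed far away is taken from the one-dimensional counterexample in \cite{GK}; see also \cite{DSV1} for a related approximation result.

In Section~\ref{sec:main} we prove Theorems~\ref{th:main} and~\ref{th:local}. Section~\ref{sec:stable} treats stable operators and contains the proofs of Theorems~\ref{th:plane} and~\ref{th:counter}. Section~\ref{sec:further} gives consequences for irregular growth bounds and for unbounded spectral densities.

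We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $\cS$ for the Schwartz space and $\cS'$ for its dual. The Fourier transform is $\widehat\vp(\xi)=\int e^{-i\xi\cdot x}\vp(x)\,dx$. The constant $C$ may change from line to line.

\section{Liouville theorem under a tail condition}\label{sec:main}
In this section we only assume \eqref{eq:levy}. After multiplying $g$ by a constant, we may suppose that $g(x+y)\le g(x)g(y)$. We have
\begin{equation}\label{eq:FR}
\cL_R=\cL+F_R,\qquad\text{where}\quad F_R\vp(x):=\int(1-\chi_R(y))\,\vp(x+y)\,d\nu(y),
\end{equation}
and $|F_R\vp|\le T_R\vp$. By Fubini's theorem, a function $u$ with $u,Tu\in L^1_{loc}$ is a distributional solution if and only if $\cL_Ru=F_Ru$ in the sense of distributions, for one or equivalently all $R\ge1$. We start with a maximum principle.

\begin{Lemma}\label{lem:max}
Let $M,\Lambda>0$. Let $\kappa_1,\kappa_2$ be nonnegative Borel measures on $\R^N$ such that $\kappa:=\kappa_1+\kappa_2$ satisfies
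$$
\kappa(\R^N)<(1+\Lambda)^{-M},\qquad\int g\,d\kappa<\infty,\qquad\int|y|^M\,d\kappa_2(y)<\infty .
$$
Let $V$ be a Borel function with $0\le V\le C(1+|x|)^M$. Suppose that
\begin{align}
V(x)&\le\int_{|y|\le\Lambda|x|}V(x+y)\,d\kappa_1(y)+\int V(x+y)\,d\kappa_2(y)+C_*g(x)\label{eq:a}
\intertext{for some $C_*>0$ and all large $|x|$, and that}
V(x)&\le\int V(x+y)\,d\kappa(y)\in[0,\infty]\qquad\text{for all }x\in\R^N.\label{eq:b}
\end{align}
Then $V\equiv0$.
\end{Lemma}

\begin{proof}
Let $q:=\kappa(\R^N)<1$, and let $g\le C(1+|x|)^k$. Choose $0<\eps<1-q$ and $r>0$ with $\int_{|y|>r}g\,d\kappa\le\eps$. Since
$$
g(y_1+\dots+y_n)\le C(1+nr)^k\prod_{j:\,|y_j|>r}g(y_j),
$$
the convolution powers of $\kappa$ satisfy
\begin{equation}\label{eq:powers}
\int g\,d\kappa^{*n}\le C(1+nr)^k(q+\eps)^n .
\end{equation}
Hence the function $G(x):=\sum_{n\ge0}\int g(x+y)\,d\kappa^{*n}(y)$ satisfies
$$
G\le Cg\qquad\text{and}\qquad G=g+\int G(\cdot+y)\,d\kappa(y).
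$$
Let $KV(x)$ denote the sum of the two integrals in \eqref{eq:a}. Enlarging $C_*$, we have $V\le KV+C_*g$ on all of $\R^N$. Since $G\ge KG+g$, the function $W:=(V-C_*G)_+$ satisfies $W\le KW$. For $f(x):=(\ell+|x|)^M$ with $\ell\ge1$, we have $Kf\le\lambda f$, where
$$
\lambda:=(1+\Lambda)^M\kappa_1(\R^N)+\int(1+|y|/\ell)^M\,d\kappa_2(y).
$$
By dominated convergence, $\lambda<1$ if $\ell$ is large. The finite number $\sup W/f$ is at most $\lambda$ times itself, so $W=0$. Thus $V\le Cg$. Iterating \eqref{eq:b}, we get $V(x)\le Cg(x)\int g\,d\kappa^{*n}$ for every $n$, and this tends to zero by \eqref{eq:powers}.
\end{proof}

\begin{Lemma}\label{lem:local}
Let $m(\xi_0)\neq0$, $C_0:=2/|m(\xi_0)|$ and $\eps\in(0,1)$. Then there are $\rho\ge1$, $\delta>0$ and $k\in\cS$ with the following properties. The measure $\kappa_1:=C_01_{\{|y|\ge\rho\}}|\nu|$ has mass at most $\eps$, we have $\|k\|_{L^1}\le\eps$, and
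\begin{equation}\label{eq:local}
|v(x)|\le C_0|\cL_Rv(x)|+\int_{|y|\le2R}|v(x+y)|\,d\kappa_1(y)+\int|v(x+y)|\,|k(y)|\,dy
\end{equation}
for all $x\in\R^N$, all $R\ge\rho$ and all $v\in\cS'$ with $\supp\widehat v\subset B_\delta(\xi_0)$.
\end{Lemma}

\begin{proof}
Choose $\rho$ such that $\kappa_1(\R^N)\le\eps$. The symbol
$$
m_\rho(\xi)=m(\xi)+\int(1-\chi_\rho(y))e^{i\xi\cdot y}\,d\nu(y)
$$
of $\cL_\rho$ is smooth, since the kernel of $\cL_\rho$ has compact support. Moreover, $c:=m_\rho(\xi_0)$ satisfies $|c|\ge(2-\eps)/C_0\ge1/C_0$. Define $k\in\cS$ by
$$
\int k(y)e^{i\xi\cdot y}\,dy=\Bigl(1-\frac{m_\rho(\xi)}{c}\Bigr)\chi\Bigl(\frac{\xi-\xi_0}{\delta}\Bigr).
$$
After the substitution $\xi=\xi_0+\delta\xi'$, which does not affect the $L^1$-norm of the Fourier transform, the right hand side tends to zero in $C_c^\infty(\R^N)$ as $\delta\to0$. So we can fix $\delta$ with $\|k\|_{L^1}\le\eps$.

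If $\supp\widehat v\subset B_\delta(\xi_0)$, then $v$ is a smooth function of polynomial growth, and
$$
v=\frac1c\,\cL_\rho v+\int v(\cdot+y)k(y)\,dy,\qquad
\cL_\rho v=\cL_Rv+\int(\chi_R-\chi_\rho)(y)\,v(\cdot+y)\,d\nu(y).
$$
Since $|\chi_R-\chi_\rho|\le1_{\{\rho\le|y|\le2R\}}$, we obtain \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local} (completed)]
If $\xi_0\notin\supp\widehat u$, we take $\widehat\psi\in C_c^\infty(\R^N\setminus\supp\widehat u)$ with $\widehat\psi(\xi_0)\ne0$. Then $\psi*\cL_Ru=\cL_R(\psi*u)=0$.

Conversely, assume \eqref{eq:signed} and put $u_1:=\psi*u$. Choose $M\ge1$ such that $u_1$ and its derivatives up to order $\max\{2,\deg P\}$ are $O((1+|x|)^M)$. Then
\begin{equation}\label{eq:crude}
|\cL_Ru_1(x)|\le C(R+|x|)^M\qquad\text{for all }x\in\R^N,\ R\ge1 .
\end{equation}
Put $\Lambda:=4/(\alpha+\beta)$, and apply Lemma~\ref{lem:local} with $2\eps<(1+\Lambda)^{-M}$. Take $\vp\in\cS$ with $\widehat\vp\in C_c^\infty(B_\delta(\xi_0))$ and $\widehat\vp(\xi_0)\ne0$, and let $v:=\vp*u_1$. Then $|v|\le C(1+|x|)^M$ with the same exponent $M$. We check the hypotheses of Lemma~\ref{lem:max} for $V=|v|$ and $d\kappa_2=|k|\,dy$. The conditions on the measures hold by \eqref{eq:moment} and the choice of $\eps$.

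For large $|x|$ let $R:=\Lambda|x|/2$, so that $|x|=\frac{\alpha+\beta}2R$. If $|z|\le\frac{\beta-\alpha}2R$, then $\alpha R\le|x-z|\le\beta R$. Using \eqref{eq:signed} for these $z$ and \eqref{eq:crude} for the others, we find
$$
|\cL_Rv(x)|\le\int|\vp(z)|\,|\cL_Ru_1(x-z)|\,dz\le C\int|\vp(z)|\bigl(g(x)g(-z)+|z|^M\bigr)\,dz\le Cg(x).
$$
So \eqref{eq:local} gives \eqref{eq:a}. For fixed $x$, we have $\cL_Rv(x)=(\vp*\psi)*\cL_Ru(x)\to0$ as $R\to\infty$, so \eqref{eq:local} also gives \eqref{eq:b}. Therefore $v=0$. This means that $\widehat\vp\,\widehat\psi\,\widehat u=0$, and hence $\xi_0\notin\supp\widehat u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (completed)]
By \eqref{eq:tail},
$$
\int_{B_1(x)}Tu\,dz\le Cg(x)+|\nu|(\R^N\setminus B_1)\int_{B_{(\Lambda+1)(1+|x|)}}|u|\,dz .
$$
The right hand side is bounded by a polynomial, so $Tu\in\Lp$. By dominated convergence, $\cL_Ru=F_Ru\to0$ in $\cS'$. Given $\xi_0$ with $m(\xi_0)\neq0$, choose $\psi\in C_c^\infty(B_1)$ with $\widehat\psi(\xi_0)\ne0$. If $R\ge2\Lambda$ and $|x|\le R/(2\Lambda)$, then $R\ge\Lambda(1+|x|)$, and so
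$$
|\psi*\cL_Ru(x)|\le\|\psi\|_{L^\infty}\int_{B_1(x)}T_Ru\,dz\le Cg(x).
$$
Theorem~\ref{th:local} yields $\xi_0\notin\supp\widehat u$. Finally, a tempered distribution whose Fourier transform is supported in $\{0\}$ is a polynomial.
\end{proof}

\section{The anisotropic stable operators}\label{sec:stable}
In this section $\nu$ is given by \eqref{eq:stable}. We first let $N=2$ and take $u$ as in Theorem~\ref{th:plane}. We fix $M\ge1$ with $(|u|+Tu)(1+|x|)^{-M}\in L^1(\R^2)$, and an integer $n$ with $2n\ge M$. If $\vp\in\cS$ and $v=\vp*u$, then $Tv\le|\vp|*Tu$. Consequently
\begin{equation}\label{eq:v}
|v|+Tv\le C(1+|x|)^M,\qquad\int_{\R^2}Tv(x)(1+|x|)^{-M}dx<\infty,\qquad\cL v=0\ \text{ pointwise},
\end{equation}
where the last identity follows from $\cL_Rv=\vp*F_Ru=F_Rv$.

The next lemma shows that averaging over dilations makes the signed far tail bounded. It relies on the fact that, in the plane, the dilates of a line which misses the origin fill an open set.

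\begin{Lemma}\label{lem:dilation}
Let $\widehat\vp\in C_c^\infty(\R^2\setminus\{0\})$ and $v=\vp*u$. For $\zeta\in C_c^\infty((\frac12,2))$ put $v_\zeta(x):=\int\zeta(t)v(tx)\,dt$. Then
$$
|F_Rv_\zeta(x)|\le C\|\zeta\|_{C^{2n}}\qquad\text{for }R\ge4,\ |x|\le R/2,
$$
with $C$ independent of $\zeta$, $R$ and $x$.
\end{Lemma}

\begin{proof}
Since $0\notin\supp\widehat\vp$, we can write $v=\Delta^nw$ with $w=\vp_1*u$ and $\vp_1\in\cS$. Put $U:=|v|+|\nabla v|+|w|$. For $\theta\in\S^1$, let $\theta^\perp$ be its rotation by $\pi/2$, and set
$$
\Phi(\theta):=\int_\R\int_1^\infty U(z_1\theta^\perp+z_2\theta)\,(1+|z_1|)^{-M}z_2^{-1-2s}\,dz_2\,dz_1 .
$$
In the integral $\int_{\R^2}\int_1^\infty U(x+r\theta)r^{-1-2s}(1+|x|)^{-M}dr\,dx$ we may restrict to the strip $-1<x\cdot\theta<0$ and substitute $z_2=r+x\cdot\theta$. This shows that the integral is at least $\Phi(\theta)/C$. Hence \eqref{eq:v}, applied to $v$, $\nabla v$ and $w$, gives
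\begin{equation}\label{eq:Phi}
\int_{\S^1}\Phi\,d|\mu|\le C\int_{\R^2}TU(x)(1+|x|)^{-M}\,dx<\infty .
\end{equation}

Let $f(r):=(1-\chi_R(r\theta))r^{-1-2s}$ for $r>0$ and $f(r):=0$ for $r\le0$. This function is smooth, vanishes for $r\le R$, and satisfies $|f^{(j)}(r)|\le C_jr^{-1-2s-j}$ uniformly in $R$. We have
$$
F_Rv_\zeta(x)=\int_{\S^1}J(\theta)\,d\mu(\theta),\qquad J(\theta):=\iint\zeta(t)f(r)\,v(t(x+r\theta))\,dr\,dt .
$$
By \eqref{eq:Phi}, it suffices to show that $|J(\theta)|\le C\|\zeta\|_{C^{2n}}\Phi(\theta)$ whenever $\Phi(\theta)<\infty$. Write $x=p\theta^\perp+q\theta$. The point $t(x+r\theta)$ has coordinates $z_1=tp$, $z_2=t(q+r)$ in the basis $\theta^\perp,\theta$. On the support of the integrand we have $|p|,|q|\le R/2\le r/2$, and so
\begin{equation}\label{eq:z2}
r/4\le z_2\le3r,\qquad z_2\ge\max\{1,|p|/2\}.
\end{equation}

If $|p|\le1$, then $|z_1|\le2$, and therefore $|v(z_1\theta^\perp+z_2\theta)|\le\int_{-2}^2U(\tau\theta^\perp+z_2\theta)\,d\tau$. Together with \eqref{eq:z2}, this gives the claim.

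If $|p|>1$, we use $(z_1,z_2)$ as variables of integration. The Jacobian is $t|p|$, so
$$
J(\theta)=\int_{\R^2}vK\,dz,\qquad K(z):=\frac1{|p|}\,E\Bigl(\frac{z_1}p,z_2\Bigr),\qquad E(t,z_2):=\frac{\zeta(t)}t\,f\Bigl(\frac{z_2}t-q\Bigr).
$$
By \eqref{eq:z2}, we have $|\partial_t^l\partial_{z_2}^jE|\le C\|\zeta\|_{C^{2n}}z_2^{-1-2s-j}$ for $l+j\le2n$, and thus
$$
|\partial^\gamma K(z)|\le C\|\zeta\|_{C^{2n}}|p|^{-1-|\gamma|}z_2^{-1-2s}\qquad\text{for }|\gamma|\le2n .
$$
The function $K$ is smooth and supported in $\Sigma:=\{|z_1|\le2|p|,\ z_2\ge1\}$, and $Uz_2^{-1-2s}$ is integrable over $\Sigma$ because $\Phi(\theta)<\infty$. So we may let $L\to\infty$ in the identity $\int v\chi_LK\,dz=\int w\,\Delta^n(\chi_LK)\,dz$. We obtain
$$
|J(\theta)|=\Bigl|\int w\,\Delta^nK\,dz\Bigr|\le C\|\zeta\|_{C^{2n}}\int_\Sigma|w|\,|p|^{-1-2n}z_2^{-1-2s}\,dz\le C\|\zeta\|_{C^{2n}}\Phi(\theta),
$$
since $1+|z_1|\le3|p|$ on $\Sigma$ and $2n\ge M$.
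\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane} (completed)]
Let $\xi_0\neq0$ and $m(\xi_0)\ne0$. We apply Lemma~\ref{lem:local} with $3\eps<5^{-M}$, and we may assume that $\delta<|\xi_0|$. Let $\widehat\vp\in C_c^\infty(B_{\delta/2}(\xi_0))$ with $\widehat\vp(\xi_0)\neq0$, and put $v=\vp*u$ and $v^t(x)=v(tx)$. By a change of variables, the operator $\cL^0:=\cL-P(\nabla)$ satisfies
$$
\cL^0v^t(x)=t^{2s}\bigl(\cL^0v+b(t)\cdot\nabla v\bigr)(tx),\qquad b(t):=\int_1^tr^{-2s}dr\int_{\S^1}\theta\,d\mu(\theta).
$$
Since $\cL^0v=-P(\nabla)v$, it follows that
$$
\cL v^t=\bigl[P(\nabla)-t^{2s}P(t^{-1}\nabla)+t^{2s-1}b(t)\cdot\nabla\bigr]v^t=:\sum_\gamma c_\gamma(t)\,\partial^\gamma v^t .
$$
The sum is finite, the functions $c_\gamma$ are smooth, and $c_\gamma(1)=0$. Integrating against $\zeta$, we get
\begin{equation}\label{eq:vzeta}
\cL_Rv_\zeta=F_Rv_\zeta+\sum_\gamma\partial^\gamma v_{\zeta c_\gamma}.
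\end{equation}

Let $I:=(1-\tau,1+\tau)$, where $\tau\in(0,\frac12)$ is so small that $tB_{\delta/2}(\xi_0)\subset B_{3\delta/4}(\xi_0)$ for $t\in I$. The norm
$$
\|\zeta\|_\tau:=\sum_{j=0}^{2n}\frac{\tau^j}{j!}\sup_I|\zeta^{(j)}|
$$
is submultiplicative by the Leibniz rule, and $\|c_\gamma\|_\tau\to0$ as $\tau\to0$. Choose $k_\gamma\in\cS$, independent of $\tau$, with $\int k_\gamma(y)e^{i\xi\cdot y}dy=(i\xi)^\gamma$ on $B_\delta(\xi_0)$. We now fix $\tau$ so small that the measure
$$
d\kappa_2:=\Bigl(|k|+C_0\sum_\gamma\|c_\gamma\|_\tau|k_\gamma|\Bigr)dy
$$
has mass at most $2\eps$, and we define
$$
V(x):=\sup\bigl\{|v_\zeta(x)|:\ \zeta\in C_c^\infty(I),\ \|\zeta\|_\tau\le1\bigr\}.
$$
This function is lower semicontinuous and bounded by $C(1+|x|)^M$. For $\zeta$ as in the supremum, the Fourier transforms of $v_\zeta$ and $v_{\zeta c_\gamma}$ are supported in $B_\delta(\xi_0)$. In particular,
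$$
|\partial^\gamma v_{\zeta c_\gamma}(x)|\le\|c_\gamma\|_\tau\int V(x+y)|k_\gamma(y)|\,dy .
$$
So \eqref{eq:local} and \eqref{eq:vzeta} give, for $R\ge\rho$,
$$
|v_\zeta(x)|\le C_0|F_Rv_\zeta(x)|+\int_{|y|\le2R}V(x+y)\,d\kappa_1(y)+\int V(x+y)\,d\kappa_2(y).
$$
Taking $R=2|x|$ and using Lemma~\ref{lem:dilation}, we obtain \eqref{eq:a} with $\Lambda=4$ and $g\equiv1$. For fixed $\zeta$ and $x$ we have $Tv_\zeta(x)<\infty$, so $F_Rv_\zeta(x)\to0$ as $R\to\infty$. This gives \eqref{eq:b}. By Lemma~\ref{lem:max}, $V\equiv0$. Hence $v=0$ and $\xi_0\notin\supp\widehat u$.

Next suppose that $m(0)\neq0$. Take $\widehat\vp\in C_c^\infty(\{m\neq0\})$ with $\widehat\vp(0)\ne0$. By what we have proved, $Q:=\vp*u$ is a polynomial. The polynomial $\cL_RQ$ equals $m_R(0)Q$ plus terms of lower degree, and it tends to zero pointwise by \eqref{eq:v}. Hence its coefficients tend to zero. Since $m_R(0)\to m(0)\ne0$, we get $Q=0$, and so $0\notin\supp\widehat u$. This proves \eqref{eq:spec}.

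Finally, assume \eqref{eq:nondeg}. Then $u$ is a polynomial. Since $Tu<\infty$ a.e., the polynomial $r\mapsto u(x+r\theta)$ has degree less than $2s$ for $|\mu|$-a.e.\ $\theta$ and a.e.\ $x$. By continuity, every $\theta\in\supp\mu$ satisfies $\partial_\theta^2u\equiv0$, and $\partial_\theta u\equiv0$ if $s\le\frac12$. The remaining claims follow, because $\supp\mu$ spans $\R^2$ by \eqref{eq:nondeg}, and a quadratic form on $\R^2$ which vanishes in three pairwise nonparallel directions is zero.
\end{proof}

We now let $N\ge3$ and prepare the proof of Theorem~\ref{th:counter}. We put $g:=\omega(|\cdot|)$, and we note that $\omega(r)\to\infty$ as $r\to\infty$ by \eqref{eq:diverge}.

Let $A$ be the algebra of functions $f(x)=\int e^{i\xi\cdot x}d\lambda(\xi)$ with a finite complex measure $\lambda$, normed by $\|f\|_A:=|\lambda|(\R^N)$. This norm is submultiplicative and dominates the supremum norm. It does not increase under composition with a linear map, or under convolution with a measure of total variation one. Let $A^\infty:=A\cap C^\infty(\R^N)$. Since $m$ is polynomially bounded, $\cL$ maps $C_c^\infty(\R^N)$ into $A^\infty$. For $f\in A^\infty$ we put
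$$
\|f\|_\omega:=\sup_{l=0,1,2,\dots}\frac{\|\chi_{2^l}f\|_A}{\omega(2^l)},\qquad\text{so that}\quad|f|\le C\|f\|_\omega\,g .
$$
We shall use the following property repeatedly.
\begin{itemize}
\item[(C)] If $f_j\to0$ in $C^\infty_{loc}$, and $\|\chi_{2^l}f_j\|_A\le C+\eps_j\omega(2^l)$ for all $j,l$ with $\eps_j\to0$, then $\|f_j\|_\omega\to0$. In particular this holds if $f_j\to0$ in $C^\infty_{loc}$ and $(f_j)$ is bounded in $A$.
\end{itemize}
Indeed, $C/\omega(2^l)$ is small for large $l$, and $\|\chi_{2^l}f_j\|_A\to0$ for each fixed $l$.

Let $\pi_\theta$ be the orthogonal projection onto the hyperplane $\theta^\perp$. A \emph{tube} with direction $\theta\in\S^{N-1}$ is a function $H=h\circ\pi_\theta$ with $h\in C_c^\infty(\theta^\perp)$. The assumption $N\ge3$ enters through the next lemma.

\begin{Lemma}\label{lem:tubes}
There is $C_1>0$ with the following property. If $\Theta\subset\S^{N-1}$ is dense, $e\in A^\infty$ and $\eps>0$, then there are finitely many tubes $H_i$ with directions in $\Theta$ such that
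$$
\Bigl\|e-\sum_iH_i\Bigr\|_\omega\le\eps\qquad\text{and}\qquad\sum_i|H_i|\le(C_1\|e\|_\omega+\eps)\,g .
$$
\end{Lemma}

\begin{proof}
By a partition of unity, we write $\chi-\chi_{1/2}=\sum_{j=1}^N\phi_j$ with $\phi_j\in C_c^\infty(B_2\cap\{x_j\neq0\})$. Choose $f\in C_c^\infty(\R\setminus\{0\})$ with $0\le f\le1$ and $f(x_j)=1$ on $\supp\phi_j$ for each $j$. By (C), we have $\|e-\chi_{2^L}e\|_\omega\le\eps/3$ for some $L$. Moreover,
$$
\chi_{2^L}e=\chi e+\sum_{n=1}^L\sum_{j=1}^Nf(2^{-n}x_j)\,e_{n,j},\qquad e_{n,j}:=\phi_j(2^{-n}\,\cdot)\,e .
$$
Here $\|\chi e\|_A\le\omega(1)\|e\|_\omega$ and $\|e_{n,j}\|_A\le\|\phi_j\|_A\|\chi_{2^{n+1}}e\|_A\le C\omega(2^n)\|e\|_\omega$.

By discretizing the Fourier inversion formula, every $\phi\in C_c^\infty(\R^N)$ is a limit in $C^\infty_{loc}$ of finite sums $\sum c_le^{i\xi_l\cdot x}$ with $\sum|c_l|\le\|\phi\|_A$. We apply this to $\chi e$ and to each $e_{n,j}$, and we use (C). We obtain finitely many functions $G_i$, each of the form $ce^{i\xi\cdot x}$ or $ce^{i\xi\cdot x}f(2^{-n}x_j)$, such that $\|e-\sum G_i\|_\omega\le2\eps/3$ and
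$$
\sum_i|G_i(x)|\le C\|e\|_\omega\Bigl(\omega(1)+\sum_{n,j}\omega(2^n)f(2^{-n}x_j)\Bigr)\le C_1\|e\|_\omega\,g(x).
$$
In the last step we used that $f(2^{-n}x_j)\neq0$ only if $2^n$ is comparable to $|x_j|$.

Each $G_i$ depends on at most two linear forms. Since $N\ge3$, there is $\theta_i\in\S^{N-1}$ with $G_i=G_i\circ\pi_{\theta_i}$. As $R\to\infty$ and $\Theta\ni\theta\to\theta_i$, the tubes $(\chi_RG_i)\circ\pi_\theta$ stay bounded in $A$ and converge to $G_i$ in $C^\infty_{loc}$. By (C), we can choose $H_i$ among them with $\|H_i-G_i\|_\omega$ as small as we wish. Since $|H_i|\le|G_i|+C\|H_i-G_i\|_\omega\,g$, both claims follow.
\end{proof}

\begin{Lemma}\label{lem:solve}
Let $H=h\circ\pi_\theta$ be a tube with $\mu(\{\theta\})\neq0$, and let $\eps,R>0$. Then there is $w\in C_c^\infty(\R^N)$, vanishing on $B_R$, with
$$
\|\cL w-H\|_\omega\le\eps,\qquad|w|+Tw\le|H|+\eps g,\qquad\|w\|_{L^1_s}\le\eps .
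$$
\end{Lemma}

\begin{proof}
Fix $\varrho\in C_c^\infty((1,2))$ with $\varrho\ge0$ and $\int\varrho(r)r^{-1-2s}dr=1$. For $n\ge1$ let
$$
W_n(x):=-\mu(\{\theta\})^{-1}H(x)\,\varrho(2^{-n}x\cdot\theta).
$$
Since $|\widehat{W_n}(\xi)|=C|\widehat h(\pi_\theta\xi)|\,2^n|\widehat\varrho(2^n\xi\cdot\theta)|$, we have, uniformly in $n$,
\begin{equation}\label{eq:Wn}
\|\partial^\gamma W_n\|_A\le C_\gamma,\qquad\|\cL W_n\|_A\le C,\qquad|W_n|+TW_n\le C .
\end{equation}
The support of $W_n$ lies in $\{x\cdot\theta>2^n\}$. Therefore
\begin{equation}\label{eq:near}
\cL W_n(x)=2^{-2sn}Z_n(x),\qquad|W_n(x)|+TW_n(x)=2^{-2sn}Z_n^*(x)\qquad\text{for }|x|\le2^{n-1},
\end{equation}
where, for all $x\in\R^N$,
\begin{align}
Z_n(x)&:=-2^{2sn}\int_{|y|\ge2^{n-1}}W_n(x+y)\,d\nu(y)\label{eq:Zn}\\
&=\frac1{\mu(\{\theta\})}\int_{\S^{N-1}}\int_{1/2}^\infty h(\pi_\theta x+2^nr\pi_\theta\sigma)\,\varrho(2^{-n}x\cdot\theta+r\sigma\cdot\theta)\,\frac{dr}{r^{1+2s}}\,d\mu(\sigma),\nonumber
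\end{align}
and $Z_n^*$ is given by the last expression with $|h|,|\mu|$ in place of $h,\mu$.

The measure $2^{2sn}1_{\{|y|\ge2^{n-1}\}}|\nu|$ has mass independent of $n$. So $Z_n$ and each of its derivatives is bounded in $A$, and the $Z_n^*$ are uniformly bounded and uniformly Lipschitz. As $n\to\infty$, the integrand in \eqref{eq:Zn} tends to zero unless $\sigma=\theta$. By dominated convergence and the Arzel\`a--Ascoli theorem,
\begin{equation}\label{eq:Zlimit}
Z_n\to H\quad\text{in }C^\infty_{loc},\qquad Z_n^*\to|H|\quad\text{locally uniformly}.
\end{equation}

Let $d_n:=\omega(2^n)-\omega(2^{n-1})\ge0$. By \eqref{eq:diverge} we have $\sum\omega(2^n)2^{-2sn}=\infty$. Writing $\omega(2^n)=\omega(1)+d_1+\dots+d_n$, we see that $\sum d_n2^{-2sn}=\infty$ as well. For each $j\ge1$ choose $j'>j$ with $S_j:=\sum_{n=j}^{j'}d_n2^{-2sn}\ge j$, and put
$$
w_j:=\frac1{S_j}\sum_{n=j}^{j'}d_nW_n .
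$$
This function vanishes on $B_{2^j}$. By \eqref{eq:near}, on $B_{2^{j-1}}$ the function $\cL w_j$ is a convex combination of the $Z_n$ with $n\ge j$, and $|w_j|+Tw_j$ is at most the same combination of the $Z_n^*$. In particular, $\cL w_j\to H$ in $C^\infty_{loc}$. Using \eqref{eq:near} for $n\ge l+2$ and \eqref{eq:Wn} for $n\le l+1$, we get
$$
\|\chi_{2^l}\cL w_j\|_A\le C+\frac C{S_j}\sum_{n\le l+1}d_n\le C+\frac Cj\,\omega(2^l).
$$
Thus $\|\cL w_j-H\|_\omega\to0$ by (C).

The same splitting gives $|w_j|+Tw_j\le C+Cg/j$ on $\R^N$. For large $j$ this is at most $\eps g$ outside a fixed ball. Inside that ball, $|w_j|+Tw_j\le|H|+\eps$ for large $j$, by \eqref{eq:Zlimit}. Finally, $\|W_n\|_{L^1_s}\le C2^{n}2^{-n(N+2s)}$, so $\|w_j\|_{L^1_s}\le C2^{-j(N-1)}$. We take $w=w_j$ with $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter} (completed)]
Starting from $u_0$, we construct functions $u_k\in C_c^\infty(\R^N)$, and we write $e_k:=-\cL u_k\in A^\infty$. Given $u_k$, we apply Lemma~\ref{lem:tubes} to $e_k$, with $\Theta$ the set of atoms of $\mu$. We then apply Lemma~\ref{lem:solve} to each of the resulting tubes and add up. This gives $w_k\in C_c^\infty(\R^N)$, vanishing on $B_{k+1}$, such that for $u_{k+1}:=u_k+w_k$ we have
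\begin{equation}\label{eq:iter}
\|e_{k+1}\|_\omega\le2^{-k},\qquad|w_k|+Tw_k\le\bigl(C_1\|e_k\|_\omega+2^{-k}\bigr)g,\qquad\|w_k\|_{L^1_s}\le2^{-k}.
\end{equation}
The sum $u:=u_0+\sum_{k\ge0}w_k$ is locally finite. Hence $u$ is smooth, and $u=u_0$ on $B_1$. By \eqref{eq:iter}, we have $u\in L^1_s(\R^N)$ and $\sum_k(|w_k|+Tw_k)\le Cg$, so $|u|+Tu\le Cg$. If $x\in B_k$, then $u-u_k$ vanishes on $B_1(x)$, and therefore
$$
|\cL u(x)|\le|e_k(x)|+\sum_{l\ge k}Tw_l(x).
$$
Letting $k\to\infty$, we get $\cL u(x)=0$. By \eqref{eq:FR} this means that $\cL_Ru=F_Ru$, so $u$ is also a distributional solution.
\end{proof}

\section{Some further consequences}\label{sec:further}
Theorem~\ref{th:main} covers pointwise growth bounds which are neither submultiplicative nor doubling.

\begin{Theorem}
Let $\nu$ satisfy \eqref{eq:levy}. Let $\omega\ge0$ be nondecreasing and polynomially bounded, with $\int_{|y|\ge1}\omega(\lambda|y|)\,d|\nu|(y)<\infty$ for some $\lambda>1$. Then \eqref{eq:spec} holds for every distributional solution with $|u(x)|\le\omega(|x|)$.
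\end{Theorem}

\begin{proof}
Choose $\Lambda\ge1$ with $1+1/\Lambda\le\lambda$. If $z\in B_1(x)$ and $|y|\ge\Lambda(1+|x|)$, then $|z+y|\le\lambda|y|$. So \eqref{eq:tail} holds with $g\equiv1$.
\end{proof}

We conclude with the anisotropic fractional Laplacians of \cite[Theorem 1.4]{FW}, that is, with \eqref{eq:stable} for $d\mu=a\,d\theta$. We now allow the density $a$ to be unbounded.

\begin{Theorem}\label{th:Lp}
Let $N\ge2$, $1\le p\le\infty$ and $a\in L^p(\S^{N-1})$, and assume \eqref{eq:nondeg}. Let $u$ be a distributional solution with
$$
\sum_{n\ge1}2^{-n(2s+N/p')}\|u\|_{L^{p'}(A_n)}<\infty .
$$
Then $u$ is affine, and constant if $s\le\frac12$.
\end{Theorem}

\begin{proof}
By H\"older's inequality, $u\in L^1_s(\R^N)$. The function $\nu_*$ is the convolution of $1_{B_1}$ with $|a(y/|y|)|\,|y|^{-N-2s}1_{\{|y|\ge1\}}$. So Young's inequality gives $\|\nu_*\|_{L^p(A_n^*)}\le C2^{-n(2s+N/p')}$. By Corollary~\ref{cor:holder}, $u$ is a polynomial, and its degree is less than $2s$.
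\end{proof}

For $p=\infty$ the hypothesis just says that $u\in L^1_s(\R^N)$. For $p<\infty$ and $N\ge3$, this weaker hypothesis is not sufficient.

\begin{Theorem}\label{th:Lpcounter}
Let $N\ge3$, $s\in(0,1)$ and $P=0$. There is an even function $a\ge1$, lying in $L^p(\S^{N-1})$ for all $p<\infty$, for which $\cL u=0$ has a solution $u\in C^\infty(\R^N)\cap L^1_s(\R^N)$ which is not a polynomial and satisfies $|u|+Tu\le C(1+|x|)^{N-1+2s}$.
\end{Theorem}

\begin{proof}
We use the notation of Section~\ref{sec:stable} with $\omega(r)=(1+r)^{N-1+2s}$, and we write $\cL^a,T^a$ for the operators with density $a\ge0$. Both are additive in $a$, and for each $f\in C_c^\infty(\R^N)$ there is a constant $C_f$ with
\begin{equation}\label{eq:cont}
\|\cL^af\|_A+\sup T^af\le C_f\|a\|_{L^1}.
\end{equation}
We first prove the following substitute for Lemma~\ref{lem:solve}.
\begin{itemize}
\item[(S)] Let $a\ge1$ be even and bounded, let $p<\infty$, and let $H=h\circ\pi_\theta$ be any tube. Then the conclusion of Lemma~\ref{lem:solve} holds after $a$ is replaced by a suitable larger even bounded function, which may be taken arbitrarily close to $a$ in $L^p$.
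\end{itemize}
For large $n$, let $\Gamma_n:=\{\sigma\in\S^{N-1}:|\sigma-\theta|<2^{-n}/n\}$ and $c_n:=n^N|\Gamma_n|$, so that $c_n$ is comparable to $n2^{-n(N-1)}$. Put
$$
\tilde a_n:=a+n^N1_{\Gamma_n\cup(-\Gamma_n)},\qquad W_n(x):=-2^{2sn}c_n^{-1}H(x)\,\varrho(2^{-n}x\cdot\theta).
$$
Then $\tilde a_n\to a$ in $L^p$, the function $W_n$ vanishes on $B_{2^n}$, and $\|W_n\|_{L^1_s}\le C/n$. As in \eqref{eq:Wn},
\begin{equation}\label{eq:far}
\|W_n\|_A+\|\cL^{\tilde a_n}W_n\|_A+\sup T^{\tilde a_n}W_n\le C2^{2sn}c_n^{-1}\le C\omega(2^n)/n .
\end{equation}

For $|x|\le2^{n-1}$ we treat the three parts of $\tilde a_n$ separately. The cap $-\Gamma_n$ contributes nothing to $\cL^{\tilde a_n}W_n(x)$ and $T^{\tilde a_n}W_n(x)$. The cap $\Gamma_n$ contributes $Z_n(x)$ and $Z_n^*(x)$, defined by the second line of \eqref{eq:Zn} with the normalized surface measure of $\Gamma_n$ in place of $\mu/\mu(\{\theta\})$. These functions obey the same uniform bounds as before, and \eqref{eq:Zlimit} holds because $|2^n\pi_\theta\sigma|\le1/n$ on $\Gamma_n$.

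For the part $a$, let $0\le l\le n-2$ and $|x|\le2^{l+1}$. Then $W_n(x+r\sigma)\ne0$ only if $r\ge2^{n-1}$ and $|\sigma-\theta|\le C2^{l-n}$. Since $a$ is bounded, this set of points $r\sigma$ has mass at most $C2^{(l-n)(N-1)-2sn}$ with respect to the measure \eqref{eq:stable} associated with $a$. Hence
$$
\|\chi_{2^l}\cL^aW_n\|_A+\sup_{|x|\le2^{l+1}}T^aW_n(x)\le C2^{(l-n)(N-1)-2sn}\|W_n\|_A\le C\omega(2^l)/n .
$$
Using \eqref{eq:far} for $l\ge n-1$, we conclude that
$$
\|\chi_{2^l}\cL^{\tilde a_n}W_n\|_A\le C+C\omega(2^l)/n\quad\text{for all }l,\qquad|W_n|+T^{\tilde a_n}W_n\le C+Cg/n .
$$
Moreover, $\|\chi_{2^l}(\cL^{\tilde a_n}W_n-H)\|_A\to0$ for each fixed $l$, and $|W_n|+T^{\tilde a_n}W_n\to|H|$ locally uniformly. Since $\omega(r)\to\infty$, property (S) follows by taking $n$ large.

We now repeat the proof of Theorem~\ref{th:counter}, starting from $a_0\equiv1$ and a nonzero $u_0\in C_c^\infty(B_1)$. In step $k$ we apply Lemma~\ref{lem:tubes} to $e_k:=-\cL^{a_k}u_k$, and then we apply (S) to the finitely many tubes, one after another. By \eqref{eq:cont}, each enlargement of the density can be chosen to have an arbitrarily small effect on the functions selected before it. We obtain an even bounded function $a_{k+1}\ge a_k$ and a function $w_k$ which satisfy \eqref{eq:iter} with $T=T^{a_{k+1}}$. We may also require that
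$$
\|a_{k+1}-a_k\|_{L^{k+1}}\le2^{-k}\qquad\text{and}\qquad C_f\|a_{k+1}-a_k\|_{L^1}\le2^{-k}
$$
for all $f\in\{u_0,\dots,u_k,w_0,\dots,w_{k-1}\}$. Then $a:=\lim a_k$ lies in $L^p$ for every $p<\infty$, and \eqref{eq:cont} gives
$$
\|\cL^au_k+e_k\|_A\le2^{1-k},\qquad T^aw_k\le T^{a_{k+1}}w_k+2^{-k}.
$$
So $\cL^au_k\to0$ pointwise, and $\sum_k(|w_k|+T^aw_k)\le Cg$. As in the proof of Theorem~\ref{th:counter}, the function $u:=u_0+\sum_kw_k$ solves $\cL^au=0$ and satisfies the stated bounds. It is not a polynomial, since it equals $u_0$ on $B_1$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ADEJ} N. Alibaud, F. del Teso, J. Endal and E. R. Jakobsen: The Liouville theorem and linear operators satisfying the maximum principle. J. Math. Pures Appl. 142 (2020), 229--242.

\bibitem{BS} D. Berger and R. L. Schilling: On the Liouville and strong Liouville properties for a class of non-local operators. Math. Scand. 128 (2022), 365--388.

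\bibitem{BSS} D. Berger, R. L. Schilling and E. Shargorodsky: The Liouville theorem for a class of Fourier multipliers and its connection to coupling. arXiv:2211.08929.

\bibitem{BSSS} D. Berger, R. L. Schilling, E. Shargorodsky and T. Sharia: An extension of the Liouville theorem for Fourier multipliers to sub-exponentially growing solutions. arXiv:2401.12876.

\bibitem{CDL} W. Chen, L. D'Ambrosio and Y. Li: Some Liouville theorems for the fractional Laplacian. Nonlinear Anal. 121 (2015), 370--381.

\bibitem{DDV} S. Dipierro, A. Dzhugan and E. Valdinoci: Integral operators defined ``up to a polynomial''. arXiv:2201.12791.

\bibitem{DSV1} S. Dipierro, O. Savin and E. Valdinoci: All functions are locally $s$-harmonic up to a small error. J. Eur. Math. Soc. 19 (2017), 957--966.

\bibitem{DSV2} S. Dipierro, O. Savin and E. Valdinoci: Definition of fractional Laplacian for functions with polynomial growth. Rev. Mat. Iberoam. 35 (2019), 1079--1122.

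\bibitem{F} M. M. Fall: Entire $s$-harmonic functions are affine. Proc. Amer. Math. Soc. 144 (2016), 2587--2592.

\bibitem{FW} M. M. Fall and T. Weth: Liouville theorems for a general class of nonlocal operators. Potential Anal. 45 (2016), 187--200. arXiv:1504.00419.

\bibitem{GK} T. Grzywny and M. Kwa\'snicki: Liouville's theorems for L\'evy operators. arXiv:2301.08540 (the numbering used here is that of the arXiv version).

\bibitem{K} F. K\"uhn: A Liouville theorem for L\'evy generators. Positivity 25 (2021), 997--1012.

\bibitem{Lee} D. Lee: A generalized Liouville theorem via division. Preprint 2026. arXiv:2607.00863.

\bibitem{RS} X. Ros-Oton and J. Serra: Regularity theory for general stable operators. J. Differential Equations 260 (2016), 8675--8715.

\bibitem{Ru} W. Rudin: Functional Analysis. McGraw-Hill, New York, 1973.

\end{thebibliography}
\end{document}
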